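\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ttop}{\mathtt{top}}
\newcommand{\hide}{\mathtt{hide}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{Four-Dimensional Dominance Range Reporting\\ in Linear Space and Optimal Search Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe a linear-space data structure that answers four-dimensional dominance range reporting queries, and more generally four-dimensional 5-sided queries, in $O(\log n/\log\log n+k\log^{\eps}n)$ time on the word RAM. Here $n$ is the number of stored points, $k$ is the output size, and $\eps>0$ is any constant. Emptiness queries take $O(\log n/\log\log n)$ time. This matches a lower bound of \Patrascu\ that holds even for $n\log^{O(1)}n$ space.

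The best previous linear-space solution needs $O(\log^{1+\eps}n+k\log^{\eps}n)$ time (Nekrich, 2020), and the optimal search time was known only with $O(n\log^{\eps}n)$ space (Nekrich, 2021). As a step in the proof we show that the query time drops to $O((k+1)\log^{\eps}n)$ if no input point dominates another one in the first three coordinates.
\end{abstract}

\section{Introduction}

An orthogonal range reporting query on a point set $S$ asks for the points of $S$ in an axis-parallel box. An emptiness query asks only whether there is such a point. A query is \emph{$f$-sided} if its box is given by $f$ inequalities, and it is a \emph{dominance} query if it consists of one upper bound for each coordinate. Our subject is the four-dimensional 5-sided query
\[
(-\infty,q.x]\times(-\infty,q.y]\times(-\infty,q.z]\times[a,b],
\]
which includes the four-dimensional dominance query. We write $n$ for $|S|$, $k$ for the output size, and $\eps$ for an arbitrarily small positive constant. The \emph{search time} is the part of the query time that does not depend on $k$.

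Range trees~\cite{Bentley80} give poly-logarithmic search time in every fixed dimension, but they store each point many times. Linear space can be achieved in every fixed dimension with $O(n^{\eps})$ search time~\cite{BentleyM80}. General trade-offs also follow from function inversion~\cite{AronovCDI24}, but they ignore the poly-logarithmic factors that are at issue here. In two and three dimensions much more is known. Improving on the compact range trees of Chazelle~\cite{Chazelle88}, linear-space structures with query time $O((k+1)\log^{\eps}n)$ were found for planar queries~\cite{ChanLP11} and for three-dimensional 5-sided queries~\cite{Nekrich21}. Three-dimensional dominance queries need only $O(\log\log n+k)$ time in linear space~\cite{Chan13}.

Four dimensions are provably harder. \Patrascu~\cite{Patrascu11} showed that four-dimensional dominance emptiness queries require $\Omega(\log n/\log\log n)$ time when the space is $n\log^{O(1)}n$. Nekrich~\cite{Nekrich20} gave the first linear-space structure with poly-logarithmic time for 5-sided queries; its query time is $O(\log^{1+\eps}n+k\log^{\eps}n)$. He later matched the lower bound with a structure of size $O(n\log^{\eps}n)$~\cite{Nekrich21}. See Table~\ref{tbl:results}, and see~\cite{NekrichR23} for the pointer machine model. These results leave open whether optimal space and optimal search time can be had together.

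We prove that they can. Our data structure uses $O(n)$ space and answers 5-sided reporting queries in $O(\log n/\log\log n+k\log^{\eps}n)$ time (Theorem~\ref{thm:main}). For emptiness queries both the space and the time are thus optimal. The cost per reported point is the same as in~\cite{Nekrich20}, and we do not claim that it is optimal. It equals the best cost known in linear space for planar range reporting~\cite{ChanLP11}, which is a special case of our problem.

\begin{table}[tb]
\centering
\begin{tabular}{|l|c|c|}\hline
Ref. & Space & Query Time\\ \hline
\cite{Nekrich20}, 2020 & $O(n\log^{\eps}n)$ & $O(\log n+k)$\\
\cite{Nekrich21}, 2021 & $O(n\log^{\eps}n)$ & $O(\log n/\log\log n+k)$\\ \hline
\cite{BentleyM80}, 1980 & $O(n)$ & $O(n^{\eps}+k)$\\
\cite{Nekrich20}, 2020 & $O(n)$ & $O(\log^{1+\eps}n+k\log^{\eps}n)$\\
New & $O(n)$ & $O(\log n/\log\log n+k\log^{\eps}n)$\\ \hline
\cite{Patrascu11}, lower bound & $n\log^{O(1)}n$ & $\Omega(\log n/\log\log n)$\\ \hline
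\end{tabular}
\caption{Four-dimensional dominance and 5-sided reporting on the word RAM.}
\label{tbl:results}
\end{table}

The structure of~\cite{Nekrich20} is a range tree on the fourth coordinate in which points have short local names. A query must decode some of these names on every level of the tree, and one decoding costs $O(\log^{\eps}n)$ time. We keep the idea of decoding through nested shallow cuttings and add three ingredients.
\begin{enumerate}
\item We solve the problem in $O((k+1)\log^{\eps}n)$ time when the input is an antichain in the first three coordinates (Section~\ref{sec:antichain}). The reason is geometric: on an antichain, the points of an orthant that are not near one of its three corners are covered by a small, fixed family of wedges.
\item We assign a point to the highest of a few selected tree nodes in which it is still minimal, much as Overmars and van Leeuwen~\cite{OvermarsL81} store planar staircases. Points assigned to a node on a search path are found by a small number of antichain queries. The other points that we have to search for are assigned close to the level where they are needed, and so we can afford to decode them in constant time.
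\item We locate the query in the shallow cuttings along a search path in constant time per level. For this we use cuttings of sets with geometrically decreasing weights and walk from a leaf towards the root, in the spirit of fractional cascading~\cite{ChazelleG86}. This takes the place of the hierarchies of trees in~\cite{Nekrich21,NekrichR23}.
\end{enumerate}
The last two ingredients appear in Section~\ref{sec:main}. The known results that we use are stated in Section~\ref{sec:prelim}.

Our model is the word RAM with $\Theta(\log n)$-bit words and the usual arithmetic and bit operations. Space is counted in words unless we say otherwise, and query times are worst-case. We do not optimize the construction time. We assume that the input is in rank space, so that on each axis the coordinates are $1,\ldots,n$. For integer coordinates that fit in a word, fusion trees~\cite{FredmanW93} translate a query to rank space in $O(\log n/\log\log n)$ time and linear space, and Theorem~\ref{thm:main} is unchanged. Real coordinates require an initial binary search.

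\section{Preliminaries}
\label{sec:prelim}

The four axes are called $x$, $y$, $z$, and $w$. Dominance always refers to the first three: $q$ \emph{dominates} $p$, written $p\preceq q$, if $p.x\le q.x$, $p.y\le q.y$, and $p.z\le q.z$. In three-dimensional statements we identify a point with its projection. A query is a pair $(q,[a,b])$, where $q$ belongs to the grid $\{0,\ldots,n\}^3$ and $1\le a\le b\le n$. An input point $p$ is an \emph{answer} if $p\preceq q$ and $a\le p.w\le b$.

\subparagraph*{Shallow Cuttings.}
A \emph{cell} is the set of grid points dominated by one grid point, its \emph{apex}. The intersection of two cells is a cell. Let $X$ be a set of input points with positive rational weights; all weights are $1$ unless specified. The \emph{weight} of a cell $C$ is the total weight of its \emph{conflict list} $X\cap C$. The \emph{level} of a grid point is the weight of the cell with that apex.

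\begin{lemma}[\cite{Afshani08}]
\label{lem:cutting}
There is an integer constant $c\ge2$ such that, for every $X$ of total weight $W$ and every rational $t>0$, there is a family of $O(W/t+1)$ cells, each of weight at most $ct$, that covers all grid points of level at most $t$.
\end{lemma}

We call such a family a \emph{$t$-cutting} of $X$. The lemma is usually stated for unit weights in $\mathbb{R}^3$. To obtain our version, scale the weights and $t$ to integers, and replace a point $p$ of weight $m$ by $m$ points in general position in $p+(-1,0]^3$. The levels of grid points do not change. Now take a cutting of the new set and round its apexes down to the grid.

With unit weights, the conflict lists of a cutting have total length $O(|X|)$, because each has length at most $\min(ct,|X|)$. The next observation is the basic tool of~\cite{Nekrich20}.

\begin{lemma}
\label{lem:contain}
If a cell $C$ has weight at most $t$ with respect to $X$, then every $t$-cutting of $X$ has a cell that contains $C$.
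\end{lemma}
\begin{proof}
The apex of $C$ has level at most $t$. Some cell of the cutting contains this apex, and therefore all of $C$.
\end{proof}

A \emph{cell search in direction $z$} for a grid point $q$ considers the cells of a cutting whose apexes have $x\ge q.x$ and $y\ge q.y$, and returns one whose apex has the largest $z$-coordinate. Such a cell exists because $(q.x,q.y,0)$ has level $0$. If any cell contains $q$, then the returned cell does. A cell search is a point location query in an orthogonal planar subdivision of linear size. It takes $O(\log\log n)$ time with $O(1)$ words per cell~\cite{Afshani08,Chan13}. Directions $x$ and $y$ are symmetric, and all our cuttings are equipped for cell searches in the three directions.

\subparagraph*{Rank Space.}
Predecessor queries on $m$ coordinates can be answered with $O(m)$ words in $O(\log\log n)$ time~\cite{Willard83}, and in $O(1)$ time if $m=\log^{O(1)}n$~\cite{FredmanW93}. Hence a subset of $m$ points can be put in its own rank space at the cost of $O(m)$ words and $O(\log\log n+k)$ time per query. A linear-space structure for $m$ points in their own rank space needs only $O(\log m)$-bit words. It therefore occupies $O(m\log m)$ \emph{bits}, including its look-up tables, and a machine with longer words runs it with constant overhead.

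\subparagraph*{Known Data Structures.}
We use the following results for sets of $m$ points.
\begin{description}
\item[(K1)] Three-dimensional dominance reporting takes $O(m)$ words and $O(\log\log n+k)$ time~\cite{Chan13}.
\item[(K2)] In rank space, three-dimensional 5-sided reporting takes $O(m\log m)$ bits and $O((k+1)\log^{\eps}m)$ time~\cite{Nekrich21}.
\item[(K3)] In rank space, four-dimensional 5-sided reporting takes $O(m\log m)$ bits and $O(\log^{1+\eps}m+k\log^{\eps}m)$ time~\cite{Nekrich20}.
\item[(K4)] Let $m=\log^{O(1)}n$, and suppose that the coordinates of the $i$-th point can be fetched in $O(1)$ time for every $i$. Then an index of $O(m\log\log n+\log n)$ bits supports three-dimensional dominance reporting in $O(k+1)$ time. All such indexes share one table of size $o(n)$. This combines the compact tries of~\cite{GrossiORR09} with the structure for small sets in~\cite[Appendix~A]{Nekrich20}, as in~\cite[Section~4]{Nekrich20}.
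\end{description}
If $k\ge\log m$, then (K3) takes $O(k\log^{\eps}m)$ time. So a query procedure that has discovered $k\ge\log m$ may discard its work and \emph{fall back} on (K3). This form of filtering search~\cite{Chazelle86} is also used in~\cite{Nekrich21}.

\section{Five-Sided Range Reporting on an Antichain}
\label{sec:antichain}

A set is an \emph{antichain} if none of its points dominates another one. The fourth coordinates are unrestricted. In this section we obtain $O((k+1)\log^{\eps}n)$ query time for antichains.

\subparagraph*{Wedges.}
A \emph{wedge} is a region $\{x\le\xi,\ y\le\eta\}$, or the analogous region for another pair of axes. The remaining axis is its \emph{free} axis. A wedge \emph{fits} $q$ if its two bounds are at most the corresponding coordinates of $q$. For $p\preceq q$, the three \emph{corners} of the pair $(p,q)$ are the points
\[
(p.x,q.y,q.z),\qquad (q.x,p.y,q.z),\qquad (q.x,q.y,p.z).
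\]

\begin{lemma}
\label{lem:wedge}
Let $A$ be an antichain of $m$ points and let $1\le t<m$. There is a family of $O((m/t)\log m)$ wedges with the following property. If $p\in A$, $p\preceq q$, and all three corners of $(p,q)$ have level greater than $t$ in $A$, then some wedge of the family contains $p$ and fits $q$.
\end{lemma}
\begin{proof}
Cells cut out at most $(m+1)^3$ different subsets of $A$. By random sampling and a union bound (cf.~\cite{HausslerW87}), there is a set $R\subseteq A$ of size $O((m/t)\log m)$ that meets every cell of weight greater than $t$.

Write $r\vee r'$ for the coordinate-wise maximum. Call a pair $r,r'\in R$ \emph{close} if $r\vee r'$ dominates no point of $R\setminus\{r,r'\}$. Every pair with $r=r'$ is close, since $R$ is an antichain. There are at most $3|R|$ other close pairs. This is familiar from Schnyder's work~\cite{Schnyder89}, and it can be seen directly. In such a pair one point is larger in exactly two coordinates; say $r$ is larger in $x$ and $y$. Then $r\vee r'=(r.x,r.y,r'.z)$. Hence $r'$ has the least $z$-coordinate among the points of $R$ with $x<r.x$ and $y<r.y$, so it is determined by $r$ and the two axes.

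For every close pair we put in the family the three wedges whose bounds are two of the coordinates of $r\vee r'$. This gives $O(|R|)$ wedges.

Let $p$ and $q$ be as in the statement. If $p\in R$, any wedge of the pair $p,p$ will do. Assume $p\notin R$ and let $R'=\{r\in R: r\preceq q\}$. Since $A$ is an antichain, each $r\in R'$ is larger than $p$ in one or two coordinates and smaller in the rest. If some $r\in R'$ is larger in two coordinates, then the wedge of the pair $r,r$ for these two axes contains $p$ and fits $q$.

Otherwise each $r\in R'$ is larger than $p$ in exactly one coordinate, which we call its \emph{class}. The corner $(p.x,q.y,q.z)$ has level greater than $t$, so it dominates a point of $R$. That point is in $R'$ and its class is not $x$. Likewise, $R'$ has a point whose class is not $y$ and a point whose class is not $z$. So at least two classes occur, say $x$ and $y$. Let $r$ be the point of class $x$ with the least $x$-coordinate, and let $r'$ be the point of class $y$ with the least $y$-coordinate. Then
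\[
r\vee r'=(r.x,r'.y,\zeta)\preceq q\quad\text{with }\zeta<p.z.
\]
A point of $R$ dominated by $r\vee r'$ lies in $R'$ and cannot have class $z$. If its class is $x$ it is $r$, and if its class is $y$ it is $r'$. Thus the pair $r,r'$ is close. Its wedge $\{x\le r.x,\ y\le r'.y\}$ contains $p$ and fits $q$.
\end{proof}

\subparagraph*{Base Structure.}
Fix a constant $0<\delta\le1/4$. Let $P(\alpha)$ be the following statement: every antichain of $N$ points in rank space can be stored in $O(N\log N)$ bits so that 5-sided queries take
\[
O\bigl(\log^{\alpha}N+(k+1)\log^{3\delta}N\bigr)
\]
time. By (K3), $P(1+\delta)$ holds. We now assume $P(\alpha)$ for a constant $\alpha>0$ and prove $P((1-\delta)\alpha)$.

Let $A$ be an antichain of $N$ points in rank space. For the rest of this section a word has $\Theta(\log N)$ bits. Put
\[
\lambda=\log N,\qquad h=\lceil\lambda^{1-\delta}\rceil,\qquad \rho=2^h,\qquad t=\rho^5,\qquad s=\lceil\lambda\rceil .
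\]
We may assume that $N$ exceeds a constant depending on $\delta$, so that $t<N$ and $\rho\ge\lambda^3$.

We build a range tree on the $w$-coordinate and denote by $A(u)$ the points of a node $u$. The root holds $A$. A node with more than $t$ points is split, in the order of $w$, into $\rho$ children whose sizes differ by at most one; it keeps their boundaries in a predecessor structure. Every node has at least $\rho^4$ points. The number $g$ of levels is at most $\lambda/h+1$. Hence $g=O(\lambda^{\delta})$, $g=O(h)$, and $gh=O(\lambda)$.

An internal node $u$ of depth $i$ has a $c^it$-cutting $\cC(u)$ of $A(u)$. For a leaf $u$, the family $\cC(u)$ has one cell, the entire grid. In both cases there are $O(|A(u)|/\rho^4)$ cells. Each conflict list has length at most $c^gt=2^{O(h)}$, and the lists of $u$ have total length $O(|A(u)|)$. For each conflict list we store, in its own rank space,
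\begin{itemize}
\item the structure given by $P(\alpha)$, and
\item three structures (K2) with exponent $\delta$, for the projections on $(x,y,w)$, $(x,z,w)$, and $(y,z,w)$.
\end{itemize}
These take $O(h)$ bits per list entry. We also keep one structure (K3) with exponent $\delta$ for all of $A$, on which we can fall back.

\subparagraph*{Decoding Points.}
The entries of a conflict list are numbered in the order of $w$. Leaves store the coordinates of their points. A cell $C$ of an internal node $u$ of depth $i$ contains at most $c^{i+1}t$ points of any child $u'$. By Lemma~\ref{lem:contain}, or trivially if $u'$ is a leaf, $C$ lies in a cell of $\cC(u')$. We store with $C$ a pointer to such a cell for each child. With an entry $p$ of the list of $C$ we store the index of the child that holds $p$ and the number of $p$ in the list of that child's cell. This takes $O(h)$ bits. Following these links to a leaf \emph{decodes} the entry, that is, yields its coordinates, in $O(g)$ time.

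For each list and each of the four axes we also store the entry numbers in sorted order, and we keep every $s$-th coordinate in a predecessor structure. This takes $O(h)$ bits per entry and $O(1)$ words per list. To translate a query to the rank space of the list, we search among the sampled coordinates and finish with a binary search that decodes $O(\log s)$ entries. The time is $O(g\log\lambda)$.

\subparagraph*{Witnesses.}
For an internal node $u$ we apply Lemma~\ref{lem:wedge} to $A(u)$ and $t$. For every wedge $V$ of the family and every child $u'$ of $u$, we select the $s$ points of $A(u')\cap V$ that are lowest along the free axis of $V$, or all of them if there are fewer. The selected points are the \emph{witnesses} of $u$. Their number is
\[
O\bigl((|A(u)|/t)\,\lambda\cdot\rho s\bigr)=O\bigl(|A(u)|\lambda^2/\rho^4\bigr).
\]
For each of the at most $\rho^2$ runs of consecutive children of $u$, we store the witnesses that belong to this run in a structure (K1). These structures take $O(|A(u)|\lambda^2/\rho^2)$ words, which is $O(|A(u)|)$ bits.

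The $O(\rho)$ words that we keep per cell also amount to $O(|A(u)|)$ bits. So each level of the tree uses $O(Nh)$ bits, and the total is $O(Ngh)=O(N\lambda)$ bits.

\subparagraph*{Queries.}
To answer $(q,[a,b])$ we visit the root. In a visited node $u$ we perform cell searches in the three directions and obtain cells $C_x,C_y,C_z\in\cC(u)$.

If $q\in C_z$, all answers in $A(u)$ belong to the list of $C_z$. We translate the query, use the structure $P(\alpha)$ of this list, decode its output, and do not go below $u$. We call such a node \emph{terminal}. Every visited leaf is terminal.

Otherwise no cell of $\cC(u)$ contains $q$, and we do three things.
\begin{enumerate}
\item The apex of $C_z$ has $z$-coordinate less than $q.z$. So the answers in its list are the points with $x\le q.x$, $y\le q.y$, and $a\le w\le b$. We translate the query, find these points with (K2), and decode them. We treat $C_x$ and $C_y$ symmetrically.
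\item The children of $u$ whose $w$-intervals are contained in $[a,b]$ form a run. With one query to (K1) we find the witnesses of this run that are dominated by $q$.
\item We visit the children whose $w$-intervals meet $[a,b]$ but are not contained in it.
\end{enumerate}
Every point found is an answer. We collect the points in a balanced search tree to remove repetitions. As soon as the tree holds $s$ points, we fall back on (K3).

\begin{lemma}
\label{lem:correct}
If the procedure does not fall back, it finds all answers.
\end{lemma}
\begin{proof}
Let $p$ be an answer and let $u$ be the deepest visited node with $p\in A(u)$. If $u$ is terminal, $p$ is found there. Otherwise $p$ lies in a child $u'$ of $u$ whose interval is contained in $[a,b]$.

Suppose that a corner of $(p,q)$, say $(q.x,q.y,p.z)$, has level at most $t$ in $A(u)$. Some cell of $\cC(u)$ contains this corner. That cell is a candidate in the search in direction $z$, so the apex of $C_z$ has $z$-coordinate at least $p.z$. Hence $p\in C_z$, and Step~1 finds $p$.

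If all three corners have level greater than $t$, Lemma~\ref{lem:wedge} gives a wedge $V$ that contains $p$ and fits $q$. If $p$ was selected for $V$ and $u'$, Step~2 finds it. If not, then $s$ points of $A(u')\cap V$ were selected, and all of them are lower than $p$ along the free axis. Since $V$ fits $q$ and $p\preceq q$, they are all dominated by $q$. Step~2 would find these $s$ points, and the procedure would fall back.
\end{proof}

The interval of every visited node contains $a$ or $b$. So the visited nodes lie on two paths from the root, and at most two of them are terminal. The terminal nodes cost $O(h^{\alpha}+(k+1)\lambda^{3\delta})$ time, including translation and decoding.

Apart from its output, every other visited node costs $O(g\log\lambda+\lambda^{\delta})$ time. This sums to $O(\lambda^{2\delta}\log\lambda)$. An answer is found at most four times on each level, and each time it costs $O(\lambda^{\delta})$ to report, decode, and insert it. This sums to $O(k\lambda^{2\delta})$. If we fall back, then $k\ge\lambda$, and (K3) takes $O(k\lambda^{\delta})$ time. The total is
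\[
O\bigl(\lambda^{(1-\delta)\alpha}+(k+1)\lambda^{3\delta}\bigr),
\]
which proves $P((1-\delta)\alpha)$.

We start from $P(1+\delta)$ and repeat this step until the exponent is at most $3\delta$. The number of repetitions depends only on $\delta$, so the hidden constants do as well. Choosing $\delta=\min(\eps/3,1/4)$ gives the result of this section.

\begin{theorem}
\label{thm:antichain}
Let $A$ be a set of $N$ four-dimensional points in rank space, none of which dominates another in the first three coordinates. There is an $O(N)$-space data structure that answers 5-sided reporting queries on $A$ in $O((k+1)\log^{\eps}N)$ time.
\end{theorem}

\section{Five-Sided Range Reporting in Optimal Search Time}
\label{sec:main}

Now let $S$ be an arbitrary set of $n$ points in rank space, and assume without loss of generality that $\eps\le1/4$. We choose new parameters. Let $L=\log n$, let $\Delta$ be the power of two with $L^{1/8}\le\Delta<2L^{1/8}$, and put
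\[
\mu=\lceil L^{1/4}\rceil,\qquad \rho=\Delta^{\mu},\qquad T=\rho^2,\qquad t=\lceil L^4\rceil .
\]
Then $\log T=O(L^{1/4}\log L)$, and $\rho$ grows faster than any power of $L$. We may assume that $n$ is large enough that $c^2t\le T\le n$ and $t/c\ge L$.

\subparagraph*{Base Structure.}
Our range tree on the $w$-coordinate has degree $\Delta$, and a leaf holds up to $T$ points. The nodes of height $i$ are the intervals $(jT\Delta^i,(j+1)T\Delta^i]$ that contain the $w$-coordinate of some point. We write $S(u)$ for the points of a node $u$. The height $H$ of the root is the least multiple of $\mu$ with $T\Delta^H\ge n$. Thus $H=O(L/\log L)$, and there are $O(n/T)$ nodes. A node counts as its own ancestor and descendant. The ancestors of a point are the ancestors of its leaf.

A node is \emph{marked} if its height is a multiple of $\mu$. The leaves and the root are marked, and each point has $H/\mu+1=O(L^{3/4}/\log L)$ marked ancestors.

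A point $p\in S(u)$ is \emph{minimal in $u$} if it dominates no other point of $S(u)$. In that case it is also minimal in all of its ancestors below $u$. We define:
\begin{itemize}
\item $\ttop(p)$ is the highest marked ancestor in which $p$ is minimal, if there is one;
\item $\hide(p)$ is the lowest marked ancestor in which $p$ is not minimal, if there is one;
\item if $\hide(p)$ exists, $\pi(p)$ is a fixed point of $S(\hide(p))\setminus\{p\}$ that is dominated by $p$.
\end{itemize}
For a marked node $v$ let $E(v)=\{p:\ttop(p)=v\}$. These sets are pairwise disjoint antichains. We store each $E(v)$ in the structure of Theorem~\ref{thm:antichain}, and we store the points of each leaf in a structure (K3). Another structure (K3) holds all of $S$ and is used to fall back. Together with the translations to rank space, this takes $O(n)$ words.

\subparagraph*{Types of Answers.}
Fix a query $(q,[a,b])$, and let $\ell_a$ and $\ell_b$ be the leaves whose intervals contain $a$ and $b$. Their ancestors are the \emph{boundary} nodes. A node is \emph{inner} if all its leaves lie strictly between $\ell_a$ and $\ell_b$. On the way from an inner leaf to the root we meet first inner nodes and then boundary nodes. All points of an inner node satisfy $a\le w\le b$.

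An answer has \emph{type 1} if it lies in $\ell_a$ or $\ell_b$. Any other answer $p$ lies in an inner leaf. Let $v$ be its highest marked inner ancestor. We say that $p$ has
\begin{itemize}
\item \emph{type 2} if $\ttop(p)$ is a boundary node,
\item \emph{type 3} if $\ttop(p)=v$, and
\item \emph{type 4} if $\hide(p)$ is an inner node.
\end{itemize}
If $p$ is minimal in $v$, it has type 2 or type 3; otherwise it has type 4. So every answer has exactly one type. The structures stored above will find types 1 and 2. The next two lemmas deal with type 3, and the pointers $\pi$ will lead us to type 4.

\subparagraph*{Decoding in Constant Time.}
A \emph{group} is a run of consecutive siblings. Let $G$ be a group of nodes of height $i$. Its \emph{bases} are the descendants of these nodes at height $\mu\lfloor i/\mu\rfloor$. The bases are marked, and there are at most $\Delta\cdot\Delta^{\mu-1}=\rho$ of them. Let $D(G)$ be the union of the sets $E(v)$ over the bases $v$ of $G$; for an empty group it is empty. There are $O(n\Delta^2/T)$ groups. A marked node is a base of at most $\mu\Delta^2$ groups, so
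\begin{equation}
\label{eq:total}
\sum_G|D(G)|\le n\mu\Delta^2=O(nL^{1/2}).
\end{equation}

Suppose that $\ell_a\ne\ell_b$; otherwise there are no inner nodes. Let $v_a$ and $v_b$ be the children of their lowest common ancestor that lie above $\ell_a$ and $\ell_b$. The inner nodes whose parents are boundary nodes form $O(H)$ \emph{canonical groups}:
\begin{itemize}
\item the siblings strictly between $v_a$ and $v_b$;
\item the group $\Lambda(u)$ of left siblings of $u$, for each $u\ne v_b$ on the path from $\ell_b$ to $v_b$;
\item the group of right siblings of $u$, for each $u\ne v_a$ on the path from $\ell_a$ to $v_a$.
\end{itemize}
Every inner leaf lies below exactly one canonical group. Its ancestor among the bases of that group is its highest marked inner ancestor. Hence the answers of type 3 are exactly the points dominated by $q$ in the sets $D(G)$ of the canonical groups, and these sets are disjoint.

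For each group $G$ we fix a $ct$-cutting $\cC(G)$ of $D(G)$.

\begin{lemma}
\label{lem:group}
There is a data structure of $O(n)$ words that, given a group $G$ and a cell of $\cC(G)$ containing $q$, reports the $k'$ points of $D(G)$ dominated by $q$ in $O(k'+1)$ time.
\end{lemma}
\begin{proof}
For each marked node $v$ take a $cT$-cutting $\cE(v)$ of $E(v)$, and store its conflict lists as arrays of full coordinates. Since the sets $E(v)$ are disjoint, this takes $O(n)$ words. For each group $G$ take a $T$-cutting $\cB(G)$ of $D(G)$. Its conflict lists are not stored.

A cell $C\in\cC(G)$ contains at most $c^2t\le T$ points of $D(G)$. By Lemma~\ref{lem:contain} it lies in a cell $B\in\cB(G)$, and we store one pointer from $C$ to $B$. A cell $B\in\cB(G)$ contains at most $cT$ points of $E(v)$ for each base $v$ of $G$. So it lies in a cell $B_v\in\cE(v)$, and we store with $B$ an array of at most $\rho$ pointers to the cells $B_v$.

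Let $p\in D(G)\cap C$ and $v=\ttop(p)$. Since $C\subseteq B\subseteq B_v$, the point $p$ occurs in the array of $B_v$. In the conflict list of $C$ we represent $p$ by the index of $v$ among the bases and by the position of $p$ in that array. This takes $O(\log\rho+\log(c^2T))=O(L^{1/4}\log L)$ bits, and it yields the coordinates of $p$ in $O(1)$ time. We can therefore equip the list with the index (K4). If $q\in C$, every point of $D(G)$ dominated by $q$ is in this list, so the index answers the query.

By~\eqref{eq:total}, the list entries and their share of the indexes take $O(nL^{3/4}\log L)=o(nL)$ bits. The cuttings $\cC(G)$ have $O(nL^{1/2}/t+n\Delta^2/T)$ cells, with $O(1)$ further words each. The cuttings $\cB(G)$ have $O(nL^{1/2}/T+n\Delta^2/T)$ cells, with $O(\rho)$ words each. Since $T=\rho^2$, both contributions are $o(n)$ words.
\end{proof}

\subparagraph*{Locating Cells.}
To use Lemma~\ref{lem:group} we need a cell containing $q$ for each canonical group. Separate cell searches would take $O(H\log L)=O(L)$ time, which is too slow. Instead, we let the cell found on one level narrow down the choice on the level above it. Cutting a cell into subcells is a device from~\cite{Nekrich20}. The weights introduced below make it possible to repeat this step along an entire path.

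\begin{lemma}
\label{lem:cascade}
There is a data structure of $o(n)$ words that, given a query, does one of the following in $O(L/\log L)$ time: it finds a cell of $\cC(G)$ containing $q$ for every canonical group $G$, or it correctly concludes that $k\ge L$.
\end{lemma}
\begin{proof}
For the group between $v_a$ and $v_b$ we use one cell search. If no cell contains $q$, then $k>ct$. We describe how the groups $\Lambda(u)$ are handled; the groups of right siblings are symmetric.

Let $u$ be a proper descendant of a node $v$, and let $u=u_0,u_1,\ldots,u_j=v$ be the path between them. Define the weighted set
\[
X(u,v)=\bigcup_{i=0}^{j-1}D(\Lambda(u_i)),\qquad\text{where the points of $D(\Lambda(u_i))$ have weight }\Delta^{-i}.
\]
The union is disjoint. For every such pair $(u,v)$ we store a $t$-cutting $\cK(u,v)$ of $X(u,v)$, without conflict lists. A cell $K\in\cK(u,v)$ has two kinds of links.

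First, the points of $D(\Lambda(u))$ have weight $1$, so $K$ contains at most $ct$ of them. By Lemma~\ref{lem:contain}, $K$ lies in a cell of $\cC(\Lambda(u))$. We store a pointer to this cell, unless the group is empty.

Second, suppose that $u_1\ne v$. Every point of $X(u_1,v)$ belongs to $X(u,v)$, where its weight is smaller by a factor of exactly $\Delta$. So the weighted set $Y=X(u_1,v)\cap K$ has total weight at most $c\Delta t$. A $(t/c)$-cutting of $Y$ therefore has $O(\Delta)$ cells. For each of its cells $K'$, the cell $K'\cap K$ has weight at most $t$ with respect to $X(u_1,v)$. By Lemma~\ref{lem:contain} it lies in a cell of $\cK(u_1,v)$. We choose one such cell for each $K'$ and call the chosen cells the \emph{successors} of $K$. They have the following property:
\begin{equation}
\label{eq:succ}
\text{if $q\in K$ has level at most $t/c$ in $X(u_1,v)$, then a successor of $K$ contains $q$.}
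\end{equation}
Indeed, such a point $q$ has level at most $t/c$ in $Y$, so it lies in some $K'\cap K$.

Whether $q$ lies in a given successor depends only on the positions of $q.x$, $q.y$, and $q.z$ among the coordinates of the $O(\Delta)$ apexes. Three predecessor structures find these positions in $O(1)$ time. A table of $O(\Delta^3)$ words, indexed by the positions, gives a successor containing $q$ or says that there is none.

A query with $\ell_b\ne v_b$ starts with a cell search in $\cK(\ell_b,v_b)$. It then moves up the path towards $v_b$, passing from a cell containing $q$ to a successor containing $q$. In each node $u$ on the way, the first link gives the desired cell of $\cC(\Lambda(u))$. The time is $O(\log L+H)$. Suppose that the first search fails or that no successor contains $q$. By~\eqref{eq:succ}, $q$ then has level greater than $t/c\ge L$ in $X(u,v_b)$ for some node $u$ of the path. The points of this set have weight at most $1$ and lie in inner nodes. Hence $k\ge L$.

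It remains to bound the space. Let $u$ have height $e$. Since $D(\Lambda(u_i))\subseteq S(u_{i+1})$, this set has at most $T\Delta^{e+i+1}$ points. So the total weight of $X(u,v)$ is at most $\min(n,HT\Delta^{e+1})$. If $T\Delta^e\le n$, there are at most $2n/(T\Delta^e)$ nodes of height $e$; otherwise there is one. In both cases the sets $X(u,v)$ with given values of $e$ and $j$ have total weight $O(nH\Delta)$. There are at most $H^2$ choices of $(e,j)$, and there are $O(nH/T)$ pairs $(u,v)$. Thus the cuttings $\cK(u,v)$ have $O(nH^3\Delta/t+nH/T)$ cells in all. At $O(\Delta^3)$ words per cell, the space is
\[
O\bigl(nH^3\Delta^4/t+nH\Delta^3/T\bigr)=O(n/L^{1/2})=o(n). \qedhere
\]
\end{proof}

\subparagraph*{Hidden Points.}
For $r\in S$ let $F(r)=\{p:\pi(p)=r\}$. The \emph{key} of $p\in F(r)$ is the height of $\hide(p)$, an integer between $0$ and $H$. Note that $\hide(p)$ is an ancestor of both $p$ and $r$.

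We write the keys with $O(1/\eps)$ digits in base $\lceil L^{\eps/2}\rceil$ and build a trie of the keys that occur in $F(r)$. Each trie node has a list of its children and a structure (K1) on the points below it. An array indexed by $r.w$ points to the trie of $r$. The sets $F(r)$ are disjoint and the tries have constant depth, so all this takes $O(n)$ words. For any $i$, the points of $F(r)$ with key at most $i$ are partitioned among $O(L^{\eps/2})$ trie nodes. Hence the $k'$ such points that are dominated by $q$ can be reported in $O(L^{\eps/2}\log L+k')=O(L^{\eps}+k')$ time.

\begin{lemma}
\label{lem:hidden}
Given all answers of types 2 and 3, we can report all answers of type 4 in $O(kL^{\eps})$ time.
\end{lemma}
\begin{proof}
We put the given answers in a queue. When a point $r$ is taken from the queue, we compute the height $i$ of its highest inner ancestor. This is a binary search over the heights and takes $O(\log L)$ time, since the interval of an ancestor is given by a formula. We then report the points $p\in F(r)$ with $p\preceq q$ and key at most $i$, and add them to the queue.

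For each such $p$, the node $\hide(p)$ is an ancestor of $r$ of height at most $i$, so it is inner. Hence $p$ is an answer of type 4.

Conversely, let $p$ be an answer of type 4 and let $r=\pi(p)$. Then $r\preceq p\preceq q$, and $r$ lies in the inner node $\hide(p)$. So $r$ is an answer of type 2, 3, or 4, and $r.x<p.x$. By induction on the $x$-coordinate, $r$ enters the queue exactly once. Since $\hide(p)$ is an inner ancestor of $r$, the point $p$ is reported when $r$ is processed, and at no other time. Each answer thus costs $O(L^{\eps})$ time.
\end{proof}

\subparagraph*{Queries.}
If $\ell_a\ne\ell_b$, we first apply Lemma~\ref{lem:cascade}. If it concludes that $k\ge L$, we fall back on (K3), which takes $O(kL^{\eps})$ time. In all other cases we report the answers type by type.
\begin{enumerate}
\item We query the structures (K3) of $\ell_a$ and $\ell_b$. This takes $O(\log^{1+\eps}T+kL^{\eps})=O(L^{1/2}+kL^{\eps})$ time. If $\ell_a=\ell_b$, we are done.
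\item For every marked boundary node $v$, we answer the 5-sided query on $E(v)$ by Theorem~\ref{thm:antichain} and discard the answers of type 1. There are $O(L^{3/4}/\log L)$ such nodes, and the sets $E(v)$ are disjoint. Since $\eps\le1/4$, the time is $O(L^{3/4+\eps}/\log L+kL^{\eps})=O(L/\log L+kL^{\eps})$.
\item We apply Lemma~\ref{lem:group} to each canonical group, with the cell supplied by Lemma~\ref{lem:cascade}. This takes $O(H+k)$ time.
\item We apply Lemma~\ref{lem:hidden}.
\end{enumerate}
Every answer is reported exactly once, and the total time is $O(L/\log L+kL^{\eps})$. Each component of the structure uses $O(n)$ words. For an emptiness query we run the same procedure for the number of steps that suffices when $k=0$. The range is empty if and only if the procedure ends within that time and reports nothing. This proves our main result.

\begin{theorem}
\label{thm:main}
For every constant $\eps>0$, a set of $n$ four-dimensional points can be stored in $O(n)$ words so that 5-sided reporting queries take $O(\log n/\log\log n+k\log^{\eps}n)$ time and 5-sided emptiness queries take $O(\log n/\log\log n)$ time.
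\end{theorem}

Each further coordinate can be handled by a binary range tree~\cite{Bentley80}, which multiplies the space and the search time by $O(\log n)$.

\begin{corollary}
Let $d\ge4$ be a constant. With $O(n\log^{d-4}n)$ space, $d$-dimensional reporting queries that have only upper bounds on the first three coordinates can be answered in $O(\log^{d-3}n/\log\log n+k\log^{\eps}n)$ time. This includes $d$-dimensional dominance queries.
\end{corollary}

\section{Conclusions}

Theorem~\ref{thm:main} and the lower bound of~\cite{Patrascu11} show that four-dimensional dominance and 5-sided emptiness queries have complexity $\Theta(\log n/\log\log n)$ for every space bound from $O(n)$ to $n\log^{O(1)}n$. Theorem~\ref{thm:antichain} shows that this lower bound depends on dominance among the input points: on an antichain the search time is $O(\log^{\eps}n)$.

For reporting queries, the factor $\log^{\eps}n$ per point remains. The map $(x,y)\mapsto(x,\,n+1-x,\,x,\,y)$ turns planar range reporting into 5-sided reporting on an antichain. So removing this factor in linear space would require the same progress in the plane. It would also be interesting to know whether the optimal search time can be kept in linear space for four-dimensional queries with six or more sides.

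\begin{thebibliography}{99}

\bibitem{Afshani08}
P.~Afshani. On dominance reporting in 3D. In \emph{Proc.\ 16th European Symposium on Algorithms (ESA)}, pages 41--51, 2008.

\bibitem{AronovCDI24}
B.~Aronov, J.~Cardinal, J.~Dallant, and J.~Iacono. A general technique for searching in implicit sets via function inversion. In \emph{Proc.\ Symposium on Simplicity in Algorithms (SOSA)}, 2024. arXiv:2311.12471.

\bibitem{Bentley80}
J.~L. Bentley. Multidimensional divide-and-conquer. \emph{Communications of the ACM}, 23(4):214--229, 1980.

\bibitem{BentleyM80}
J.~L. Bentley and H.~A. Maurer. Efficient worst-case data structures for range searching. \emph{Acta Informatica}, 13:155--168, 1980.

\bibitem{Chan13}
T.~M. Chan. Persistent predecessor search and orthogonal point location on the word RAM. \emph{ACM Transactions on Algorithms}, 9(3):22, 2013.

\bibitem{ChanLP11}
T.~M. Chan, K.~G. Larsen, and M.~\Patrascu. Orthogonal range searching on the RAM, revisited. In \emph{Proc.\ 27th Symposium on Computational Geometry (SoCG)}, pages 1--10, 2011.

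\bibitem{Chazelle86}
B.~Chazelle. Filtering search: a new approach to query-answering. \emph{SIAM Journal on Computing}, 15(3):703--724, 1986.

\bibitem{Chazelle88}
B.~Chazelle. A functional approach to data structures and its use in multidimensional searching. \emph{SIAM Journal on Computing}, 17(3):427--462, 1988.

\bibitem{ChazelleG86}
B.~Chazelle and L.~J. Guibas. Fractional cascading: I. A data structuring technique. \emph{Algorithmica}, 1:133--162, 1986.

\bibitem{FredmanW93}
M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{Journal of Computer and System Sciences}, 47(3):424--436, 1993.

\bibitem{GrossiORR09}
R.~Grossi, A.~Orlandi, R.~Raman, and S.~S. Rao. More haste, less waste: lowering the redundancy in fully indexable dictionaries. In \emph{Proc.\ 26th Symposium on Theoretical Aspects of Computer Science (STACS)}, pages 517--528, 2009.

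\bibitem{HausslerW87}
D.~Haussler and E.~Welzl. $\eps$-nets and simplex range queries. \emph{Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem{Nekrich20}
Y.~Nekrich. Four-dimensional dominance range reporting in linear space. In \emph{Proc.\ 36th Symposium on Computational Geometry (SoCG)}, 2020. arXiv:2003.06742.

\bibitem{Nekrich21}
Y.~Nekrich. New data structures for orthogonal range reporting and range minima queries. In \emph{Proc.\ ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2021. arXiv:2007.11094.

\bibitem{NekrichR23}
Y.~Nekrich and S.~Rahul. 4D range reporting in the pointer machine model in almost-optimal time. In \emph{Proc.\ ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2023. arXiv:2211.03161.

\bibitem{OvermarsL81}
M.~H. Overmars and J.~van Leeuwen. Maintenance of configurations in the plane. \emph{Journal of Computer and System Sciences}, 23(2):166--204, 1981.

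\bibitem{Patrascu11}
M.~\Patrascu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM Journal on Computing}, 40(3):827--847, 2011.

\bibitem{Schnyder89}
W.~Schnyder. Planar graphs and poset dimension. \emph{Order}, 5:323--343, 1989.

\bibitem{Willard83}
D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Information Processing Letters}, 17(2):81--84, 1983.

\end{thebibliography}
\end{document}
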